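\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\keff}{\kappa_{\rm eff}}

\title{Entanglement entropy and $T\bar T$ deformations\\ beyond round regions and pure (A)dS from holography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grieninger showed that the holographic entanglement entropy of a spherical cap on a dS$_d$ cutoff surface in pure (A)dS$_{d+1}$ depends only on an effective radius. We extend this result to other shapes, other states and bulk matter, for all $d\ge2$ and at finite cutoff. First, we show that it is the round case of an exact volume law. The law holds for regions of arbitrary shape and topology on the slices where bulk null planes meet the cutoff. Second, we derive a quantum null energy condition at finite cutoff, which this volume law saturates. It needs the bulk null energy condition and a stable extremal surface, but no symmetry. The same calculation gives the optimal cone of deformations for which strong subadditivity survives. Third, we consider arbitrary regular dS-sliced domain walls obeying the null energy condition. The effective radius formula then holds with a running curvature, which we prove to be monotonic, even for spheres larger than the horizon. This yields entropic $C$-, $F$- and $A$-theorems at finite cutoff, where the usual argument from boosted strong subadditivity fails.
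\end{abstract}

\section{Introduction}

The $T\bar T$ deformation \cite{SZ,CNST} is an irrelevant deformation that can be followed to finite coupling. For a holographic CFT it is conjectured to move the boundary to a Dirichlet wall at finite radius \cite{MMV}. The proposal has been extended to higher dimensions and bulk matter \cite{Taylor,HKST}, and to de Sitter (dS) space \cite{GST}.

Entanglement entropy provides one of its main tests. For antipodal points on a sphere, the field theory entropy agrees with the Ryu--Takayanagi formula \cite{RT,HRT} applied at the wall \cite{DS,BBC}; see also \cite{MNRS}. Grieninger \cite{Gr} computed the holographic entropy of every spherical cap on a dS$_d$ wall of radius $R$ in pure (A)dS$_{d+1}$ of radius $L$. For a cap ending at latitude $\beta_\epsilon$, his result can be written as
\begin{equation}
S=\frac{V_\kappa(R_{\rm eff})}{4G},\qquad V_\kappa(\rho)\equiv\Omega\int_0^\rho\frac{u^{d-2}\,du}{\sqrt{1+\kappa u^2}},\qquad R_{\rm eff}=R\cos\beta_\epsilon .
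\label{Gr}
\end{equation}
Here $\Omega$ is the volume of the unit $S^{d-2}$, and $\kappa=\eta/L^2$ with $\eta=1$ for AdS and $\eta=-1$ for dS. A generic cap therefore has the same entropy as a hemisphere on the smaller wall of radius $R_{\rm eff}$, further along the $T\bar T$ trajectory. Field theory calculations beyond antipodal points were later given for $d=2$ \cite{LLST,CHLZ}.

It has since become clear that these entropies violate strong subadditivity for boosted regions \cite{LLST}. The inequality can be restored by changing the prescription \cite{GMW}, or, in AdS$_3$, by using light cones induced from a fictitious boundary behind the wall \cite{MY}. Related constraints from nesting were studied in \cite{Saraswat}. The violation matters because boosted strong subadditivity underlies the entropic irreversibility theorems, both in flat space \cite{CH,CTT1} and inside the dS horizon \cite{AT}. Direct holographic proofs of those theorems \cite{DLPS} and of the quantum null energy condition (QNEC) \cite{KL} send the cutoff to infinity. At finite distance there is a related result for branes \cite{SM}, where the boundary metric is dynamical.

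We ask what becomes of \eqref{Gr} when the region is not round or the bulk is not pure (A)dS. We find three answers, each valid for all $d\ge2$ without expanding in the cutoff.
\begin{enumerate}
\item On a family of slices of the wall, regions of arbitrary shape obey the exact volume law \eqref{volume}. Formula \eqref{Gr} is the special case of a round ball.
\item In general states, the gradient of the entropy defines a deformed light cone. Infinitesimal strong subadditivity \eqref{ssa} and a QNEC \eqref{qnec} hold with respect to this cone. The cone is optimal, and the volume law saturates the QNEC.
\item With dS-invariant bulk matter obeying the null energy condition, \eqref{Gr} holds with $\kappa$ replaced under the integral by a nondecreasing function $\keff(u)$. Equivalently, the entropy of a sphere of area radius $\rho$ obeys
\begin{equation}
\rho S''-(d-3)S'\le\Big(\frac{4G}{\Omega\rho^{d-2}}\Big)^2S'^3 ,
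\label{main}
\end{equation}
and \eqref{Gr} is the equality case.
\end{enumerate}

We use several known ideas. The linearity of the extremal surface equation on a null plane was exploited for asymptotic boundaries in \cite{CTT2,NSV}. In AdS$_3$, our slices are the analogues of the induced light cones of \cite{MY}. A volume law on the dS horizon, viewed as a holographic screen, appears in \cite{SW,NRS}. The maximum principle of section \ref{sec:states} was applied to extremal surfaces in \cite{EF}, and the idea of deriving a QNEC from nesting is due to \cite{KL}.

Section \ref{sec:shapes} treats arbitrary shapes, section \ref{sec:states} general states, and section \ref{sec:matter} domain walls. Two calculations are given in the appendices. Throughout, $S$ is the bare entropy at leading order in $G$. It is $1/4G$ times the least area of a compact spacelike extremal surface $\Sigma$ that lies inside the wall and ends on $\Gamma=\partial A$.

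\section{Dirichlet walls and regions of arbitrary shape}\label{sec:shapes}

We describe both spacetimes as the quadric
\begin{equation}
X^2\equiv Y^2-\eta Z^2=-\eta L^2,\qquad X=(Y,Z),\quad Y\in\mathbb R^{d,1}.
\end{equation}
The surfaces of constant $Y^2>0$ are the dS$_d$ slices. The wall lies at $Y^2=R^2$ and $Z=Z_c\equiv\sqrt{L^2+\eta R^2}$, with $R<L$ in dS. Its interior is $|Z|\le Z_c$ in AdS and $Z\ge Z_c$ in dS. A spacelike surface of dimension $d-1$ is extremal if and only if
\begin{equation}
\Delta X=\eta\,\frac{d-1}{L^2}\,X,
\label{ext}
\end{equation}
where $\Delta$ is the Laplacian of its induced metric.

Choose $e\in\mathbb R^{d,1}$ with $e^2=\eta$. Then $N=(e,\eta)$ is null, and the points of the null plane $N\cdot X=0$ are
\begin{equation}
X=(\hat Y,0)+\eta Z N,\qquad \hat Y\cdot e=0,\qquad \hat Y^2=-\eta L^2 .
\label{plane}
\end{equation}
The plane meets the wall in a slice $\sigma$ parametrized by $\hat Y$. Its induced metric is $d\hat Y^2$, independent of $Z$. Hence every graph $Z=z(\hat Y)$ over a smooth compact region $A\subset\sigma$ has area $\Vol(A)$. The function $\hat Y$ already solves \eqref{ext}, so the graph is extremal and ends on $\Gamma$ precisely when
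\begin{equation}
\Delta z=\eta\,\frac{d-1}{L^2}\,z\ \text{ in }A,\qquad z=Z_c\ \text{ on }\Gamma .
\label{dir}
\end{equation}
We must show that a solution exists inside the wall, and that no other extremal surface is smaller.

\subsection{Arbitrary shapes in dS}

For $\eta=-1$ the vector $e$ is timelike. The slice $\sigma$ is a global time slice of the wall, namely one whose radius is $L$.

Suppose that $A$ fills less than half of $\sigma$. The Faber--Krahn inequality on the sphere \cite{Sperner} states that, at fixed volume, geodesic balls minimize the lowest Dirichlet eigenvalue of $-\Delta$. The hemisphere has eigenvalue $(d-1)/L^2$. Therefore $-\Delta-(d-1)/L^2$ is a positive operator on $A$, and it has a nonnegative Green's function. Equation \eqref{dir} reads
\begin{equation}
\Big(-\Delta-\frac{d-1}{L^2}\Big)(z-Z_c)=\frac{d-1}{L^2}Z_c>0 .
\end{equation}
It has a unique solution, and $z\ge Z_c$. The surface lies inside the wall.

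Now let $\Sigma'$ be any compact extremal surface inside the wall with boundary $\Gamma$. On $\Sigma'$, both $f=N\cdot X$ and $Z>0$ solve the scalar equation \eqref{ext}. Thus
\begin{equation}
\nabla\cdot\big(Z^2\,\nabla(f/Z)\big)=0 .
\end{equation}
Since $f$ vanishes on $\Gamma$, it vanishes everywhere, and $\Sigma'$ lies in the null plane. The projection $\hat Y:\Sigma'\to\sigma$ is then a local isometry. The number of preimages of a point is locally constant away from $\Gamma$ and changes by one across $\Gamma$. It is therefore odd throughout $A$ or odd throughout the complement $\bar A$. In either case $\Sigma'$ has area at least $\Vol(A)$.

\subsection{Arbitrary shapes in AdS}

For $\eta=1$ the vector $e$ is spacelike. We take $\sigma$ to be one sheet of $\hat Y^2=-L^2$, a hyperbolic space of radius $L$. Problem \eqref{dir} always has a unique solution, and the maximum principle gives $0<z\le Z_c$.

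On any other compact extremal surface with boundary $\Gamma$, the function $f=N\cdot X$ solves $\Delta f=(d-1)f/L^2$ and vanishes on the boundary. Hence $f=0$, and we can count preimages as before. The image is compact while $\bar A$ is not, so the count is odd on $A$. The area is again at least $\Vol(A)$.

\subsection{Entanglement entropies for general regions}

We have shown that, for any shape, topology and number of components,
\begin{equation}
\text{AdS:}\quad S(A)=\frac{\Vol(A)}{4G},\qquad\qquad
\text{dS:}\quad S(A)=\frac{\min\{\Vol(A),\Vol(\bar A)\}}{4G}.
\label{volume}
\end{equation}
In dS, the case of equal volumes is understood as a limit. In AdS, strong subadditivity is saturated for all regions on $\sigma$. This is the finite cutoff counterpart of the Markov property of a CFT on the light cone \cite{CTT2}.

To recover \eqref{Gr}, consider the boundary of a cap, $Y^0=0$ and $Y^1=R\sin\beta_\epsilon$ with $\beta_\epsilon>0$. It lies on the slice defined by
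\begin{equation}
e=\Big(\sqrt{(e^1)^2-\eta},\;e^1,\;0,\dots,0\Big),\qquad e^1=\frac{Z_c}{R\sin\beta_\epsilon}.
\end{equation}
Within $\sigma$ it is a round sphere of area radius $R_{\rm eff}$, and the ball it bounds has volume $V_\kappa(R_{\rm eff})$. Antipodal points are the limit $\beta_\epsilon\to0$. This also explains why $R$ drops out of \eqref{Gr}: the slice $\sigma$ has curvature radius $L$ wherever the wall is placed.

\section{Entropy inequalities on the cutoff slice for general states}\label{sec:states}

We now drop all symmetry. The bulk is any smooth spacetime with $\Ric(k,k)\ge0$ for null $k$, which is the null energy condition in Einstein gravity. The wall is any timelike hypersurface, with metric $\gamma$, outward unit normal $n$ and extrinsic curvature $K(v,w)=w\cdot\nabla_vn$. Its bare Brown--York tensor is
\begin{equation}
8\pi G\,T_{ij}=K\gamma_{ij}-K_{ij}.
\end{equation}
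We assume that $\Sigma$ is smooth, meets the wall transversally, and depends smoothly on $\Gamma$, so that we are away from phase transitions. We also assume that it is stable, in the sense given below. We take $\Sigma$ to be connected; otherwise the argument applies to each component.

\subsection{The deformed light cone}

Let $\nu$ be the outward unit vector tangent to $\Sigma$ and normal to $\Gamma$. Decompose it as
\begin{equation}
\nu=P+b\,n,\qquad b=\sqrt{1-P^2}>0,
\end{equation}
with $P$ tangent to the wall. In what follows, $v$ and $w$ are vector fields along $\Gamma$ that are normal to $\Gamma$ and tangent to the wall. The first variation of the area gives
\begin{equation}
\delta_vS=\frac1{4G}\oint_\Gamma P\cdot v .
\label{first}
\end{equation}
Thus $P$ is a field theory quantity, the shape gradient of the entropy.

The part of $v$ normal to $\Sigma$ is $v^\perp=v-(P\cdot v)\nu$. By transversality, $v\mapsto v^\perp$ is an isomorphism of two-planes. It defines a Lorentzian metric on the normal plane of $\Gamma$ in the wall,
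\begin{equation}
\hat\gamma(v,w)\equiv v^\perp\cdot w^\perp=v\cdot w-(P\cdot v)(P\cdot w).
\label{ghat}
\end{equation}
Let $k_\pm$ be the future and past outgoing null normals of $\Sigma$, with $k_+\cdot k_-=1$, and write $v^\perp=v_+k_++v_-k_-$.

We call $v$ \emph{admissible} if $v_\pm\ge0$. This means that $v$ points outward and $\hat\gamma(v,v)\ge0$. In other words, the entropy changes locally no faster than the swept volume divided by $4G$. We call an admissible $v$ \emph{marginal} if $v_-=0$ on all of $\Gamma$. The case $v_+=0$ is the time reverse.

\subsection{Deforming the extremal surface}

When $\Gamma$ moves with velocity $v$, the surface $\Sigma$ moves with a normal velocity $J$ whose boundary value is $v^\perp$. It obeys the Jacobi equation
\begin{equation}
\mathcal LJ\equiv\Delta^\perp J+\sum_{i,j}B_{ij}\,(B_{ij}\cdot J)+\sum_i\big(\mathrm{Riem}(J,e_i)e_i\big)^\perp=0 .
\end{equation}
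Here $e_i$ is an orthonormal frame of $\Sigma$ and $B_{ij}=(\nabla_{e_i}e_j)^\perp$. Write $J=f_+k_++f_-k_-$ and $\nabla^\perp k_\pm=\pm\omega k_\pm$. Contracting with $k_\mp$ gives
\begin{equation}
(\nabla\pm\omega)^2f_\pm+\Phi f_\pm+W_\mp f_\mp=0,\qquad W_\pm=|k_\pm\cdot B|^2+\Ric(k_\pm,k_\pm)\ge0,
\label{jac}
\end{equation}
where $\Phi$ is a smooth function whose form we do not need.

By stability we mean that there is a normal field $J_0$ with both components strictly positive on $\Sigma$, including $\Gamma$, such that both components of $\mathcal LJ_0$ are nonpositive.

For admissible $v$ it follows that $f_\pm\ge0$ on $\Sigma$, as in \cite{EF}. To see this, let $t\ge0$ be the smallest number for which $J+tJ_0$ has nonnegative components. If $t>0$, one component $F$ has an interior zero. Since $W_\pm\ge0$, it obeys $(\nabla\pm\omega)^2F+\Phi F\le0$. The strong maximum principle applies at a zero minimum whatever the sign of the potential, and gives $F\equiv0$. This contradicts $F>0$ on $\Gamma$.

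It remains to relate $J$ to quantities on the wall. Let $D_vP$ be the covariant rate of change of $P$ as the whole of $\Gamma$ moves with velocity $v$. Let $\theta_w$ be the expansion of $\Gamma$ along $w$. In appendix \ref{app:var} we derive the pointwise identity
\begin{equation}
w\cdot D_vP+b\,K(v,w)-(P\cdot v)\Big[\theta_w-(P\cdot w)\big(\theta_P+b\,\tr_\Gamma K\big)\Big]=w^\perp\cdot\nabla_\nu J .
\label{id}
\end{equation}

\subsection{Strong subadditivity}

Let $v$ and $w$ be admissible, with disjoint supports. On the support of $w$, the nonnegative functions $f_\pm$ vanish, so $\partial_\nu f_\pm\le0$ there. Equations \eqref{first} and \eqref{id} give
\begin{equation}
\delta_v\delta_wS=\frac1{4G}\oint_\Gamma\big(w_+\,\partial_\nu f_-+w_-\,\partial_\nu f_+\big)\le0 .
\label{ssa}
\end{equation}
This is the infinitesimal form of strong subadditivity.

The admissible cone cannot be enlarged. For a cap in pure (A)dS we have $B=0$ and $W_\pm=0$, and we can choose $\omega=0$. The surface is stable, with $J_0=Z(k_++k_-)$. Both $f_\pm$ solve the same scalar equation, so for any $v,w$ with disjoint supports
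\begin{equation}
\delta_v\delta_wS=-\oint_\Gamma\oint_\Gamma\Pi(s,s')\,\big[w_+(s)\,v_-(s')+w_-(s)\,v_+(s')\big].
\end{equation}
The kernel $\Pi$ is positive by Hopf's lemma. Take $v$ and $w$ to be two bumps along the same $\hat\gamma$-timelike direction. The bracket is then negative and strong subadditivity fails. For $\beta_\epsilon>0$ the vector $P$ is spacelike and nonzero, so the ordinary null directions of the wall are $\hat\gamma$-timelike. This gives, in every dimension, the kind of violation found in \cite{LLST}.

\subsection{The quantum null energy condition}

Let $v$ be marginal, so that $v^2=(P\cdot v)^2$, and set $w=v$ in \eqref{id}. Since $f_-=0$ on $\Gamma$, the right hand side is $v_+\partial_\nu f_-\le0$.

Let $\tilde v$ be obtained from $v$ by exchanging its two components in an orthonormal frame of the normal plane. Then $\tilde v^2=-v^2$ and $K(v,v)-K(\tilde v,\tilde v)=v^2(K-\tr_\Gamma K)$. Hence
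\begin{equation}
K(v,v)+v^2\,\tr_\Gamma K=-8\pi G\,T(\tilde v,\tilde v).
\end{equation}
At every point of $\Gamma$ we obtain
\begin{equation}
v\cdot D_vP-(P\cdot v)\,\theta_v+v^2\,\theta_P\;\le\;8\pi G\,\sqrt{1-P^2}\;T(\tilde v,\tilde v).
\label{qnec}
\end{equation}
This inequality involves only the entropy, the stress tensor and the intrinsic geometry of the wall. Where $P=0$, the vector $v$ is null and \eqref{qnec} takes the familiar form $S''\le2\pi T_{vv}$ per unit area.

We can also determine the equality case. Suppose that equality holds at one point where $v\ne0$. Hopf's lemma gives $f_-\equiv0$. The strong maximum principle gives $f_+>0$ in the interior, so \eqref{jac} forces $W_+\equiv0$. Conversely, if $W_+\equiv0$, then $f_-$ solves a homogeneous equation with zero boundary data. Comparison with $J_0$ shows that it vanishes. Thus \eqref{qnec} is saturated exactly when
\begin{equation}
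k_+\cdot B=0\quad\text{and}\quad\Ric(k_+,k_+)=0\quad\text{on }\Sigma .
\end{equation}

In pure (A)dS this says that $dk_+=\omega k_+$ in the embedding space. The direction of $k_+$ is then constant, and $\Sigma$ lies in the null plane $k_+\cdot X=0$. If $k_+$ has a $Z$ component, this is one of the planes \eqref{plane}. Otherwise $\Gamma$ lies on a horizon of the wall. Apart from such horizon cuts, the entangling surfaces of section \ref{sec:shapes} are therefore the only ones that saturate \eqref{qnec}.

\subsubsection*{Comparison to the undeformed theory}

In AdS$_3$ the expansions vanish, $c=3L/2G$, and the renormalized stress tensor is $T^{\rm ren}_{ij}=T_{ij}-\gamma_{ij}/8\pi GL$. Move one endpoint along the wall geodesic with tangent $v$, and denote derivatives along it by primes. Then \eqref{qnec} becomes
\begin{equation}
\frac{S''}{\sqrt{1-16G^2(\nabla S)^2}}+\frac6c\,S'^2\le2\pi\,T^{\rm ren}(\tilde v,\tilde v),\qquad v^2=16G^2S'^2 .
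\end{equation}
As the cutoff is removed, $G\nabla S\to0$ and $v$ becomes null. We recover the two-dimensional conformal QNEC \cite{Wall,KL}, including its $6/c$ term.

\section{Entanglement entropy with bulk matter in general dimensions}\label{sec:matter}

We return to a dS$_d$ wall, but allow a general domain wall $ds^2=dr^2+a(r)^2ds^2_{dS_d}$. We assume a smooth horizon at $a=0$, and $da/dr>0$ up to the wall at $a=R$. Set $y=a^2$ and $H=da/dr$. The metric can be written as
\begin{equation}
ds^2=dY^2-\frac{\kappa(y)}{H^2}\,(Y\cdot dY)^2,\qquad y=Y^2,\qquad H^2=1+\kappa(y)\,y,
\label{dw}
\end{equation}
with a smooth function $\kappa$. This form extends across the horizon to $y<0$, where it describes an open cosmology. We keep the range $y_-<y\le R^2$ in which $H>0$. Constant $\kappa$ is pure (A)dS or flat space.

For null $k$, the standard warped product formula gives
\begin{equation}
\Ric(k,k)=(d-1)\Big[\frac{H^2-1}{a^2}-\frac1a\frac{d^2a}{dr^2}\Big](k^r)^2=-(d-1)\,\frac{(Y\cdot k)^2}{H^2}\,\frac{d\kappa}{dy}.
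\end{equation}
The last expression holds for either sign of $y$. The null energy condition, which we assume, is therefore $d\kappa/dy\le0$.

Split $Y=(U,\vec Y)$ with $U\in\mathbb R^{1,1}$. A spherical entangling surface has fixed $U$ and $|\vec Y|=\rho$. By dS invariance, its entropy is a function $S(\rho,R)$. There are two regimes.
\begin{itemize}
\item For $\rho\le R$ the sphere bounds a cap at $Y^0=0$ with $R_{\rm eff}=\rho$. We use the area minimizing surface on that slice, which can be chosen $O(d-1)$ symmetric.
\item For $\rho>R$ the sphere is larger than the horizon, and the extremal surface enters the cosmological region, as in \cite{MP}. Here we restrict to $O(d-1)$ symmetric surfaces. We will see that there is at most one.
\end{itemize}

\subsection{The flow equations}

A symmetric extremal surface is a curve in the $(\rho,y)$ plane. It starts at a turning point $(0,y_\star)$. Let $x=\rho^2$, and define $\mu$ and $\xi$ by the variation of its area $\mathcal A$ when the end point is moved:
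\begin{equation}
d\mathcal A=\frac{\Omega\rho^{d-2}}{\sqrt{1+\mu x}}\Big(d\rho+\frac12\rho\,\xi\,dy\Big).
\label{dA}
\end{equation}
Comparing with \eqref{Gr}, we see that $\mu$ is the value of $\kappa$ for which pure (A)dS would give the same slope. The effective radius rule of \cite{Gr} is the statement $\xi=0$.

In appendix \ref{app:flow} we show that, for $y_\star\neq0$, the surface obeys
\begin{equation}
\frac{dx}{dy}=F_1\equiv\frac{1+\chi x}{1+\chi y},\qquad
\frac{d\mu}{dy}=F_2\equiv-\xi\Big[\frac{d-1}{x}+(d-2)\mu\Big],
\label{flow}
\end{equation}
with $x(y_\star)=0$ and $\mu(y_\star)=\kappa(y_\star)$. Here
\begin{equation}
Q=\sqrt{1+\mu y},\qquad \xi=\frac{\mu-\kappa}{H(H+Q)},\qquad \chi=\kappa+H^2\xi,\qquad 1+\chi y=HQ .
\label{aux}
\end{equation}
We also prove there that every solution reaches the wall, and that it has the following properties.
\begin{itemize}
\item[(i)] $\kappa(y)\le\mu(y)\le\kappa(y_\star)$. In particular $\xi\ge0$.
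\item[(ii)] If $\xi(y)=0$, then $\kappa$ is constant on $[y_\star,y]$.
\item[(iii)] $x-y$ keeps its sign. Thus $y_\star>0$ gives $\rho<R$ at the wall, and $y_\star<0$ gives $\rho>R$.
\end{itemize}
For constant $\kappa$ the solution is $\mu=\kappa$ and $1+\kappa x=(1+\kappa y)/(1+\kappa y_\star)$. These are the surfaces of \cite{Gr}.

\subsection{Monotonicity of the effective curvature}

Define $\keff(\rho)$ as the value of $\mu$ at the wall, on the surface that computes $S(\rho,R)$. To show that it is nondecreasing, we compare two surfaces with turning points $y_2<y_1$. On $[y_1,R^2]$ set
\begin{equation}
E=x_2-x_1,\qquad D=\mu_2-\mu_1 .
\end{equation}
Initially $E(y_1)>0$, and $D(y_1)\ge0$ by (i).

\emph{Step 1: $D\ge0$ as long as $E>0$.} Adding and subtracting $F_2(x_2,\mu_1)$ gives
\begin{equation}
\frac{dD}{dy}=\big[F_2(x_2,\mu_2)-F_2(x_2,\mu_1)\big]+(d-1)\,\xi_1\Big(\frac1{x_1}-\frac1{x_2}\Big).
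\label{D}
\end{equation}
The last term is nonnegative. The bracket is at least $-C|D|$ for some constant $C$, because $x_2$ is bounded away from zero on $[y_1,R^2]$. Hence $D$ cannot become negative.

\emph{Step 2: if $y_2<0$, then $E>0$ up to the wall.} From \eqref{aux} we have $\partial_\mu\chi=H/2Q$, so
\begin{equation}
\partial_\mu F_1=\frac{x-y}{2HQ^3}.
\end{equation}
By (iii) this is positive at $x=x_2$. While $E>0$, step 1 therefore gives
\begin{equation}
\frac{dE}{dy}\ge F_1(x_2,\mu_1)-F_1(x_1,\mu_1)=\frac{\chi_1}{HQ_1}\,E ,
\end{equation}
and $E$ cannot reach zero. In particular, the radius at the wall decreases strictly with $y_\star$ for $y_\star<0$. As $y_\star\to0$, the surface tends to the equatorial disc $U=0$. The surfaces with $y_\star<0$ thus cover an interval $R<\rho<\rho_{\max}$ exactly once.

\emph{Step 3: two caps.} If $\rho_1<\rho_2<R$, each cap may have several extremal surfaces. The area minimizing ones cannot meet, by the usual cut and paste argument \cite{Headrick}. Indeed, exchanging their inner parts at a crossing would produce a minimizer with a corner, and a tangency would make the two curves coincide. Hence $y_2<y_1$ and $E>0$ up to the wall.

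Step 1 now applies in all cases, and gives $\keff(\rho_2)\ge\keff(\rho_1)$ whenever $\rho_2>\rho_1$. This holds across phase transitions as well. If the two values are equal, \eqref{D} forces $D(y_1)=0$ and $\xi_1\equiv0$. By (ii), $\kappa$ is then constant on $[y_2,R^2]$.

We finally integrate \eqref{dA}. For $\rho>R$ it applies directly along the family of surfaces. For $\rho<R$ the entropy is locally Lipschitz in $(\rho,R)$. Bending a minimizer near its boundary gives a smooth upper bound on the least area, which touches it and has gradient \eqref{dA}. So \eqref{dA} gives each partial derivative of $4GS$ wherever that derivative exists. The entropy is continuous at $\rho=R$ and vanishes at $\rho=0$. We arrive at
\begin{equation}
\boxed{\;S(\rho,R)=\frac{\Omega}{4G}\int_0^\rho\frac{u^{d-2}\,du}{\sqrt{1+\keff(u)\,u^2}},\qquad \keff\ \text{nondecreasing}\;}
\label{result}
\end{equation}
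for $0<\rho<\rho_{\max}$. By (i), $\keff$ starts from the value $\kappa_c\equiv\kappa(R^2)$ at the wall. It increases strictly, unless the surfaces probe only a region of constant curvature.

With primes now denoting $\partial_\rho$, we can solve \eqref{result} for the effective curvature:
\begin{equation}
\keff(\rho)=\Big(\frac{\Omega\rho^{d-3}}{4G\,S'}\Big)^2-\frac1{\rho^2}.
\end{equation}
Differentiating gives \eqref{main} wherever $S''$ exists. At a phase transition $S'$ can only jump down. No stronger bound on $S''$ in terms of $\rho$ and $S'$ is possible, since every attainable value of $\keff$ is also realized by a constant $\kappa$, for which \eqref{main} is an equality.

\subsection{Following the $T\bar T$ trajectory}

Equation \eqref{dA} also gives the dependence on the position of the wall:
\begin{equation}
\partial_RS=R\,\rho\,\xi\;\partial_\rho S\ge0 .
\end{equation}
We integrate this at fixed $\rho=R_{\rm eff}$, starting from the wall of radius $R_{\rm eff}$, where the cap is a hemisphere. Together with $\keff\ge\kappa_c$, this gives
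\begin{equation}
\frac{\Omega}{4G}\int_0^{R_{\rm eff}}\frac{u^{d-2}\,du}{\sqrt{1+\kappa(u^2)\,u^2}}\;\le\;S(R_{\rm eff},R)\;\le\;\frac{V_{\kappa_c}(R_{\rm eff})}{4G}.
\label{sandwich}
\end{equation}
The left hand side is the antipodal entropy on the smaller wall. In pure (A)dS the two bounds coincide, which is the result of \cite{Gr}.

The converse also holds. Suppose that the left inequality is an equality for a single cap with $0<R_{\rm eff}<R$. Then $\xi=0$ on almost every intermediate wall $R'$. By (ii), $\kappa$ is constant on each of the intervals $[y_\star(R'),R'^2]$. Equation \eqref{xy} shows that $y_\star(R')\to0$ as $R'\to R_{\rm eff}$, so $\kappa$ is constant on $[0,R^2]$. A generic cap thus has the entropy of a hemisphere further along the trajectory \emph{if and only if} the bulk has constant curvature between the horizon and the wall.

\subsection{Irreversibility at finite cutoff}

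Take $\kappa_c=1/L^2>0$ and subtract the entropy \eqref{Gr}, defining $\Delta S=S-V_{\kappa_c}(\rho)/4G$. Then
\begin{equation}
\frac{4G\,\Delta S'}{V_{\kappa_c}'}=\Big[1+\frac{(\keff-\kappa_c)\,\rho^2}{1+\kappa_c\rho^2}\Big]^{-1/2}-1
\end{equation}
is nonpositive and nonincreasing. Differentiating, we find
\begin{equation}
\rho\,\Delta S''-(d-3)\,\Delta S'\;\le\;\frac{\Delta S'}{1+\rho^2/L^2}\;\le\;0 .
\label{irrev}
\end{equation}
Nonpositivity of the left hand side is the irreversibility inequality of \cite{CTT1}. In dS it was derived for local field theories and $\rho\le R$ in \cite{AT}. For holographic theories, \eqref{irrev} establishes it at every value of the cutoff, and also beyond the horizon.

\subsubsection*{$d=2$}
The function
\begin{equation}
\mathcal C(\rho)=\frac{3\rho\,S'}{\sqrt{1-(2GS')^2}}=\frac{3}{2G\sqrt{\keff}}
\end{equation}
is nonincreasing and starts at $3L/2G$. It is constant for a $T\bar T$ deformed CFT. Inequality \eqref{main} reads $\rho S''+S'\le4G^2S'^3$, whereas boosted strong subadditivity would put zero on the right \cite{CH}. At given $S'$, the violation in pure AdS is therefore the largest one possible.

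\subsubsection*{$d\ge3$}
In $d=3$, the first inequality in \eqref{irrev} says that
\begin{equation}
\mathcal F(\rho)=\Big(\rho+\frac{L^2}{\rho}\Big)S'-S
\end{equation}
is nonincreasing. It starts at $\pi L^2/2G$, the sphere free energy of the CFT dual to AdS$_4$ of radius $L$. In pure AdS it keeps this value for all $\rho$ and $R$, unlike the renormalized entropies computed in \cite{BBC,Gr}. In $d=4$, \eqref{irrev} gives $\frac18(\rho^2\Delta S''-\rho\,\Delta S')\le0$, which is the $A$-theorem in the form of \cite{AT}. In $d\ge5$ the inequalities still hold, but we do not obtain a statement about the universal term.

\section{Conclusions}

We extended the effective radius formula of \cite{Gr} in three directions. In pure (A)dS it is one case of an exact volume law for arbitrary shapes. In general states it is an equality case of the energy condition \eqref{qnec}. With dS-invariant matter it acquires a monotonically running curvature, which leads to irreversibility theorems at finite cutoff.

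These results have definite limits. They are statements about classical extremal surfaces, and we have not derived them from a replica calculation in the deformed field theory. The volume law applies on the slices $\sigma$, and does not give the entropy of a non-round region at $Y^0=0$. The inequalities of section \ref{sec:states} are infinitesimal and assume stability.

Both \eqref{main} and \eqref{qnec} are written entirely in terms of quantities on the wall. It would be interesting to derive them from the trace flow equation, and to understand whether $\hat\gamma$ controls the inclusion of operator algebras in the deformed theory.

\appendix

\section{Variation of the entropy gradient}\label{app:var}

We derive \eqref{id} by computing $w\cdot\nabla_t\nu$ in two ways, where $t$ parametrizes the family of extremal surfaces. From $\nu=P+bn$ and $w\cdot n=0$,
\begin{equation}
w\cdot\nabla_t\nu=w\cdot D_vP+b\,K(v,w).
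\label{A1}
\end{equation}
On the other hand, $\nu$ has unit length, so $w\cdot\nabla_t\nu=w^\perp\cdot\nabla_t\nu$. Let $V$ be the velocity of the embedding, with $V=v$ on $\Gamma$. Its normal part is $J$, and its tangential part on $\Gamma$ is $(P\cdot v)\nu$. The vectors $\nabla_t\nu$ and $\nabla_\nu V$ differ by a vector tangent to $\Sigma$. Therefore
\begin{equation}
w\cdot\nabla_t\nu=w^\perp\cdot\nabla_\nu J+(P\cdot v)\;w^\perp\cdot B(\nu,\nu).
\label{A2}
\end{equation}
Extremality gives $B(\nu,\nu)=-\sum_aB(e_a,e_a)$, where $e_a$ is an orthonormal frame of $\Gamma$. For any bulk vector $u$ normal to $\Gamma$, the expansion $\theta_u=-\sum_au\cdot\nabla_{e_a}e_a$ is linear in $u$, and $\theta_n=\tr_\Gamma K$. Hence
\begin{equation}
w^\perp\cdot B(\nu,\nu)=\theta_{w^\perp}=\theta_w-(P\cdot w)\big(\theta_P+b\,\tr_\Gamma K\big).
\end{equation}
Equating \eqref{A1} and \eqref{A2} gives \eqref{id}.

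\section{Flow equations for dS sliced domain walls}\label{app:flow}

\subsection{Derivation}

Boosts of $U$ are isometries of \eqref{dw}. The associated charge is proportional to $\rho^{d-2}\,U\wedge dU$ and vanishes at the turning point. So $U$ stays on a line through the origin, and $(\rho,y)$ are good coordinates while $U^2=y-x\ne0$. The case $y_\star=0$ has $x=y$, and its area is that of the equatorial disc.

The inverse of \eqref{dw} is the inverse Minkowski metric plus $\kappa\,Y\otimes Y$. Thus
\begin{equation}
g^{\rho\rho}=1+\kappa x,\qquad g^{\rho y}=2\rho H^2,\qquad g^{yy}=4yH^2 .
\end{equation}
The area is $\Omega\int\rho^{d-2}ds$. We treat it in Hamiltonian form, as in \cite{JPV}. The momenta $(p,q)$ conjugate to $(\rho,y)$ satisfy $d\mathcal A=\Omega(p\,d\rho+q\,dy)$ and the constraint
\begin{equation}
2\mathcal H\equiv(1+\kappa x)\,p^2+4H^2q\,(\rho p+yq)-\rho^{2d-4}=0 .
\end{equation}
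Following \eqref{dA}, set $p=\rho^{d-2}/\sqrt{1+\mu x}$ and $q=\rho p\,\xi/2$. The constraint becomes
\begin{equation}
\mu-\kappa=H^2\xi\,(2+y\xi).
\end{equation}
Define $Q=H(1+y\xi)$ and $\chi=\kappa+H^2\xi$. Then $Q^2=1+\mu y$, the relations \eqref{aux} hold while $Q>0$, and $\mu-\chi=HQ\xi$. Hamilton's equations include
\begin{equation}
\dot\rho=p\,(1+\chi x),\qquad \dot y=2\rho p\,HQ,\qquad
\dot p=p^2\Big[\frac{(d-2)(1+\mu x)}{\rho}-\rho\chi\Big].
\end{equation}
The first two give $dx/dy=F_1$. Using $1+\mu x=\rho^{2d-4}/p^2$, we also find
\begin{equation}
\frac{d}{dy}\log(1+\mu x)=\frac{\chi-(d-2)(\mu-\chi)}{HQ}.
\label{log}
\end{equation}
Expanding the left hand side and inserting $dx/dy$ gives
\begin{equation}
x\,\frac{d\mu}{dy}=-\xi\,\big[1+(d-2)(1+\mu x)\big],
\label{mu}
\end{equation}
which is $d\mu/dy=F_2$.

At the turning point, the surface is tangent to a level set of $y$. Along such a level set $\nabla_i\nabla_jy=2H^2g_{ij}$. Extremality then gives $\Delta y=2(d-1)H^2$ at that point, so
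\begin{equation}
y=y_\star+H(y_\star)^2\,x+O(x^2).
\end{equation}
It follows that $q/p=O(\rho)$, so $\xi$ is bounded. Comparison with $dx/dy=1/HQ$ at $x=0$ gives $Q=H$. Since $y_\star\ne0$, we conclude that $\xi(y_\star)=0$ and $\mu(y_\star)=\kappa(y_\star)$.

\subsection{Properties of the solutions}

Consider the maximal interval beyond $y_\star$ on which $x$, $Q$ and $1+\mu x$ are positive and finite. By \eqref{aux} and \eqref{mu},
\begin{equation}
\frac{d}{dy}(\mu-\kappa)=-\alpha(y)\,(\mu-\kappa)-\frac{d\kappa}{dy},\qquad \alpha>0 .
\end{equation}
The difference $\mu-\kappa$ starts at zero and would be increasing wherever it was negative. Hence $\mu\ge\kappa$. Then \eqref{mu} shows that $\mu$ is nonincreasing, which proves (i).

Once $\mu-\kappa$ is positive, it stays positive. So $\xi(y)=0$ implies $\mu=\kappa$ on all of $[y_\star,y]$, and \eqref{mu} shows that both are constant there. This proves (ii).

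Next, $Q$ is bounded away from zero. For $y\ge0$ we have $Q\ge H$. For $y_\star\le y<0$ we have
\begin{equation}
Q^2\ge1+\kappa(y_\star)\,y\ge\min\{1,H(y_\star)^2\}.
\end{equation}
Moreover $\chi=(H\mu+Q\kappa)/(H+Q)$ lies between $\kappa$ and $\mu$, so it is bounded. The equation for $x$ is therefore linear with bounded coefficients, and $dx/dy>0$ whenever $x$ is small. Thus $x$ stays positive and finite. By \eqref{log}, so does $1+\mu x$. Finally,
\begin{equation}
\frac{d}{dy}(x-y)=\frac{\chi}{HQ}\,(x-y),
\label{xy}
\end{equation}
so $x-y$ changes only by a bounded positive factor. This proves (iii), and shows that the coordinates remain valid. The solution therefore extends to the wall.

\begin{thebibliography}{99}
\bibitem{SZ} F.~A.~Smirnov and A.~B.~Zamolodchikov, \emph{On space of integrable quantum field theories}, arXiv:1608.05499.
\bibitem{CNST} A.~Cavagli\`a, S.~Negro, I.~M.~Sz\'ecs\'enyi and R.~Tateo, \emph{$T\bar T$-deformed 2D quantum field theories}, arXiv:1608.05534.
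\bibitem{MMV} L.~McGough, M.~Mezei and H.~Verlinde, \emph{Moving the CFT into the bulk with $T\bar T$}, arXiv:1611.03470.
\bibitem{Taylor} M.~Taylor, \emph{TT deformations in general dimensions}, arXiv:1805.10287.
\bibitem{HKST} T.~Hartman, J.~Kruthoff, E.~Shaghoulian and A.~Tajdini, \emph{Holography at finite cutoff with a $T^2$ deformation}, arXiv:1807.11401.
\bibitem{GST} V.~Gorbenko, E.~Silverstein and G.~Torroba, \emph{dS/dS and $T\bar T$}, arXiv:1811.07965.
\bibitem{RT} S.~Ryu and T.~Takayanagi, \emph{Holographic derivation of entanglement entropy from AdS/CFT}, hep-th/0603001.
\bibitem{HRT} V.~E.~Hubeny, M.~Rangamani and T.~Takayanagi, \emph{A covariant holographic entanglement entropy proposal}, arXiv:0705.0016.
\bibitem{DS} W.~Donnelly and V.~Shyam, \emph{Entanglement entropy and $T\bar T$ deformation}, arXiv:1806.07444.
\bibitem{BBC} A.~Banerjee, A.~Bhattacharyya and S.~Chakraborty, \emph{Entanglement entropy for $TT$ deformed CFT in general dimensions}, arXiv:1904.00716.
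\bibitem{MNRS} C.~Murdia, Y.~Nomura, P.~Rath and N.~Salzetta, \emph{Comments on holographic entanglement entropy in $TT$ deformed CFTs}, arXiv:1904.04408.
\bibitem{Gr} S.~Grieninger, \emph{Entanglement entropy and $T\bar T$ deformations beyond antipodal points from holography}, arXiv:1908.10372.
\bibitem{LLST} A.~Lewkowycz, J.~Liu, E.~Silverstein and G.~Torroba, \emph{$T\bar T$ and EE, with implications for (A)dS subregion encodings}, arXiv:1909.13808.
\bibitem{CHLZ} J.-C.~Chang, S.~He, Y.-X.~Liu and L.~Zhao, \emph{Holographic $T\bar T$ deformation of the entanglement entropy in (A)dS$_3$/CFT$_2$}, arXiv:2409.08198.
\bibitem{GMW} B.~Grado-White, D.~Marolf and S.~J.~Weinberg, \emph{Radial cutoffs and holographic entanglement}, arXiv:2008.07022.
\bibitem{MY} T.~Mori and B.~Yoshida, \emph{Exploring causality in braneworld/cutoff holography via holographic scattering}, arXiv:2308.00739.
\bibitem{Saraswat} K.~Saraswat, \emph{Constraints from entanglement wedge nesting for holography at a finite cutoff}, arXiv:2501.15024.
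\bibitem{CH} H.~Casini and M.~Huerta, \emph{A finite entanglement entropy and the c-theorem}, hep-th/0405111.
\bibitem{CTT1} H.~Casini, E.~Test\'e and G.~Torroba, \emph{Markov property of the conformal field theory vacuum and the $a$ theorem}, arXiv:1704.01870.
\bibitem{AT} N.~Abate and G.~Torroba, \emph{Irreversibility of quantum field theory in de Sitter: the C, F and A theorems}, arXiv:2411.08961.
\bibitem{DLPS} E.~Deddo, J.~T.~Liu, L.~A.~Pando Zayas and R.~J.~Saskowski, \emph{Explicit entropic proofs of irreversibility theorems for holographic RG flows}, arXiv:2404.15077.
\bibitem{KL} J.~Koeller and S.~Leichenauer, \emph{Holographic proof of the quantum null energy condition}, arXiv:1512.06109.
\bibitem{SM} A.~Shahbazi-Moghaddam, \emph{Restricted quantum focusing}, arXiv:2212.03881.
\bibitem{CTT2} H.~Casini, E.~Test\'e and G.~Torroba, \emph{All the entropies on the light-cone}, arXiv:1802.04278.
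\bibitem{NSV} D.~Neuenfeld, K.~Saraswat and M.~Van Raamsdonk, \emph{Positive gravitational subsystem energies from CFT cone relative entropies}, arXiv:1802.01585.
\bibitem{SW} F.~Sanches and S.~J.~Weinberg, \emph{A holographic entanglement entropy conjecture for general spacetimes}, arXiv:1603.05250.
\bibitem{NRS} Y.~Nomura, P.~Rath and N.~Salzetta, \emph{Spacetime from unentanglement}, arXiv:1711.05263.
\bibitem{EF} N.~Engelhardt and S.~Fischetti, \emph{Surface theory: the classical, the quantum, and the holographic}, arXiv:1904.08423.
\bibitem{Sperner} E.~Sperner, \emph{Zur Symmetrisierung von Funktionen auf Sph\"aren}, Math.\ Z.\ \textbf{134} (1973) 317.
\bibitem{Wall} A.~C.~Wall, \emph{Testing the generalized second law in 1+1 dimensional conformal vacuum: an argument for the causal horizon}, arXiv:1105.3520.
\bibitem{MP} J.~Maldacena and G.~L.~Pimentel, \emph{Entanglement entropy in de Sitter space}, arXiv:1210.7244.
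\bibitem{Headrick} M.~Headrick, \emph{General properties of holographic entanglement entropy}, arXiv:1312.6717.
\bibitem{JPV} S.~Jackson, R.~Pourhasan and H.~Verlinde, \emph{Geometric RG flow}, arXiv:1312.6914.
\end{thebibliography}

\end{document}
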